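# Retracts of Dialectica fibrations are Dialectica

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trotta, Weinberger and de Paiva recognise dependent Dialectica fibrations, over a base with dependent products, by the existence of enough quantifier-free objects. We show that neither the dependent products nor the quantifier-free objects need be assumed. Over an arbitrary base, every quantifier-preserving retract of a Dialectica fibration is Dialectica. A fibration with sums and products is Dialectica exactly when it has a functorial ∃∀-form respecting the quantifiers, with no condition on the matrices. The only hypothesis is a splitting condition on display maps. It holds for the standard classes, and when both quantifiers use the same class it is necessary and sufficient for the retract theorem.

## 1. Introduction

Let $\mathsf B$ be a category. A *display class* is a class of maps that contains the isomorphisms, is closed under composition, and whose members have pullbacks along all maps, again in the class. Fix display classes $\mathcal F$ and $\mathcal G$. Sums are taken along $\mathcal F$ and products along $\mathcal G$.

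For a fibration $Q$ over $\mathsf B$, write $\Sigma Q$ and $\Pi Q$ for its sum and product completions, and put $\operatorname{Dial}Q=\Sigma\Pi Q$. A *Dialectica fibration* is one equivalent to some $\operatorname{Dial}Q$.

### Previous results

Hofstra [2] obtained the decomposition $\operatorname{Dial}=\Sigma\Pi$ for product projections. For the class of all maps, von Glehn [1] showed that a pseudo-distributive law between the two completions exists exactly when the base is locally cartesian closed.

Trotta, Spadetto and de Paiva [7] characterised Dialectica fibrations for projections over a cartesian closed base. The strongest recognition theorem I know is the following extension of their result.

> **Theorem (Trotta–Weinberger–de Paiva [8, Theorem 5.11]).** Suppose that $\mathcal F=\mathcal G$, that $\mathsf B$ has dependent products, and that $P$ has sums and products. Then $P$ is Dialectica if and only if it is a Gödel fibration.

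Here "Gödel" means that $P$ has enough $\Sigma$-free objects, that these are closed under products, and that their full subfibration $P^\flat$ has enough $\Pi$-free objects. These two notions of quantifier-freeness are recalled in §3. The paper leaves open whether its Skolemisation and prenex isomorphisms can be made natural [8, Remarks 4.19 and 5.4].

### New results

Call a fibred functor *logical* if it preserves sums and those products that exist in its domain. If $P$ has sums and products, let $\mathrm{ev}\colon\operatorname{Dial}P\to P$ evaluate a formal sum of products.

**Definition.** A display class is *tame* if, whenever $e\colon X\to X$ and $f\colon X\to I$ belong to it and satisfy $ee=e$ and $fe=f$, there is a splitting $e=mr$, $rm=1$, with $fm$ in the class.

The following display classes are tame.

- All maps in a category with pullbacks: take the equaliser of $e$ and $1$ in $\mathsf B/I$.
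- Any class of monomorphisms: here $e=1$.
- Product projections, up to isomorphism. An isomorphism $X\cong X\times Y$ gives a map $X\to Y$, so $e$ is a split epimorphism and $e=1$.
- Any class closed under retracts, when idempotents split in $\mathsf B$.

The first three are the classes used in the examples of [8].

**Theorem A.** *Let $\mathsf B$ be any category, let $\mathcal F,\mathcal G$ be tame, and let $P$ have sums. The following are equivalent.*

- *(a) $P$ is Dialectica.*
- *(b) $P$ has enough $\Sigma$-free objects, and $P^\flat$ has products and enough $\Pi$-free objects.*
- *(c) $P$ is a logical retract of a Dialectica fibration: there are logical functors $S\colon P\to\operatorname{Dial}Q$ and $R\colon\operatorname{Dial}Q\to P$ with $RS\cong1$.*

*If $P$ also has products, these are equivalent to:*

- *(d) There is a logical functor $D\colon P\to\operatorname{Dial}P$ with $\mathrm{ev}\circ D\cong1$.*

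*The implications (a)⇔(b)⇒(c)⇒(d) do not need tameness.*

Condition (d) asks for a functorial translation $\alpha\cong\exists x\forall u\,\alpha_D$ that commutes with substitution and obeys Gödel's clauses for $\exists$ and $\forall$. It does not ask that $\alpha_D$ be quantifier-free in any sense.

**Theorem B (sharpness).** *If $\mathcal G$ is not tame, then (c)⇒(a) fails for some $P$. If moreover $\mathsf B$ has dependent products, (d)⇒(a) fails too. Hence, for $\mathcal F=\mathcal G$, Dialectica fibrations are closed under logical retracts if and only if $\mathcal F$ is tame.*

**Theorem C.**

1. *If $\mathcal F=\mathcal G$, a Dialectica fibration with nonempty fibres has products if and only if $\mathsf B$ has dependent products.*
2. *In a fibration with sums, products and enough $\Sigma$-free objects, the Skolemisation map associated with any dependent product is a natural isomorphism.*

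The main new results are (c)⇒(a), (d)⇒(a) and Theorem B. The equivalence (a)⇔(b) is the argument of [8] without its unused hypotheses, and we include a short proof.

Theorem C(1) strengthens the necessity half of von Glehn's theorem: products in a single Dialectica fibration with nonempty fibres already force dependent products. Theorem C(2) and (a)⇒(d) answer the two naturality questions of [8]. The Skolemisation formula itself is the distributive law of [1, 2].

Retracts of free algebras are classically related to homomorphic sections of the structure map [6], and for cocompletions to continuity [3, 4]. Such retracts are usually not free. For example, $t\mapsto[0,t)$ exhibits $[0,1]$ as a join-preserving retract of its lattice of down-sets, yet $[0,1]$ has no completely join-prime elements. Thus the posetal analogue of Theorem A fails already for one quantifier.

## 2. Conventions

Fibrations are cloven, and categories are small in a suitable universe. Functors between fibrations are fibred over $\mathsf B$, with vertical transformations, unless stated otherwise. We suppress the canonical isomorphisms between reindexings. We write $P(\alpha,\beta)$ for arrows in the total category and $P_t(\alpha,\beta)$ for those over $t$.

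**Sums.** A *sum arrow* is a cocartesian arrow over a map of $\mathcal F$ that remains cocartesian after every base change. A fibration *has sums* if every object has a sum arrow over every $\mathcal F$-map out of its base. This is the usual condition of left adjoints with Beck–Chevalley. In that case every cocartesian arrow over $\mathcal F$ is a sum arrow.

**Products.** Given $g\colon A\to I$ in $\mathcal G$, a subscript $A$ denotes base change along $g$. Thus $t\colon T\to I$ gives $t_A\colon T_A\to A$, and $\sigma\in P_T$ gives $\sigma_A\in P_{T_A}$.

A *cone* is a vertical arrow $\varepsilon\colon g^*\pi\to\alpha$. It is a *product cone* if the induced map
$$P_t(\sigma,\pi)\longrightarrow P_{t_A}(\sigma_A,\alpha)$$
is bijective for all $t\colon T\to I$ and $\sigma\in P_T$. Product cones are stable under base change. They are the $\mathcal G$-sum arrows of the fibrewise opposite $P^{\mathrm{op}}$.

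A *dependent product* of $f\colon Y\to A$ in $\mathcal F$ along $g$ consists of $h\colon X\to I$ in $\mathcal F$ and $d\colon X_A\to Y$ over $A$ such that
$$(\mathsf B/I)(t,h)\to(\mathsf B/A)(t_A,f),\qquad x\mapsto d\,x_A,$$
is bijective for every $t\colon T\to I$.

**The sum completion.** An object of $\Sigma Q$ over $I$ is a pair $Z=(f\colon X\to I,\beta)$ with $f\in\mathcal F$ and $\beta\in Q_X$. An arrow $(f,\beta)\to(f',\beta')$ over $t$ is an arrow $\varphi\colon\beta\to\beta'$ over a map $k$ with $f'k=tf$.

Write $|Z|=f$ and $UZ=\beta$. Then $U$ is a functor of total categories, not over $\mathsf B$. The full embedding $y\colon Q\to\Sigma Q$ is $y\beta=(1,\beta)$. We use the following standard facts, which follow directly from this description.

- **(F1)** An arrow is cartesian exactly when $\varphi$ is cartesian and the square $f'k=tf$ is a pullback.
- **(F2)** $\Sigma Q$ has sums, and an arrow over $\mathcal F$ is a sum arrow exactly when $U$ inverts it. In particular every functor $\Sigma H$ preserves sums, and there are natural sum arrows $\nu_Z\colon yUZ\to Z$.
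- **(F3)** A vertical arrow $(f,\beta)\to y\alpha$ is an arrow $\beta\to\alpha$ over $f$. So if $R\colon\Sigma Q\to P$ preserves sums, the sum arrows $R\nu_Z$ form a transformation $\Sigma(Ry)\to yR$.
- **(F4)** If $P$ has sums, $y$ has a sum-preserving left adjoint $\coprod\colon\Sigma P\to P$ with $\coprod y\cong1$. For $R$ as in (F3), $R\cong\coprod\circ\,\Sigma(Ry)$.

**The product completion.** Put $\Pi Q=(\Sigma_{\mathcal G}Q^{\mathrm{op}})^{\mathrm{op}}$, with embedding $j\colon Q\to\Pi Q$. An arrow
$$(g\colon A\to I,\ a)\longrightarrow(g'\colon A'\to I',\ a')$$
over $t$ consists of $k\colon I\times_{I'}A'\to A$ over $I$ and a vertical arrow $k^*a\to\mathrm{pr}_{A'}^*a'$. In particular, a vertical arrow $j\pi\to(g,a)$ is a cone $g^*\pi\to a$.

The duals of (F1)–(F4) hold. When $P$ has products, $j$ has a right adjoint $\prod\colon\Pi P\to P$. When $P$ also has sums, $\mathrm{ev}=\coprod\circ\,\Sigma(\prod)$.

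## 3. Quantifier-free objects

Let $P$ have sums. An object $\alpha$ is *$\Sigma$-free* if, for every reindexing $\alpha'$ of $\alpha$ and every sum arrow $c\colon\gamma\to\delta$, composition with $c$ is a bijection
$$P(\alpha',\gamma)\to P(\alpha',\delta).$$

This is the notion of [8, Definition 4.4]. Indeed, by base change of $c$ it suffices to lift vertical arrows uniquely. A lift of a vertical arrow consists of a section $s$ of the display map and a vertical arrow $\alpha'\to s^*\gamma$.

We say that $P$ has *enough* $\Sigma$-free objects if every object receives a sum arrow from one. The notions for $\Pi$ are dual.

**Lemma 1** (cf. [8, Theorem 5.9]). *The fibration $\Sigma Q$ has enough $\Sigma$-free objects, and $y\colon Q\to(\Sigma Q)^\flat$ is an equivalence. Conversely, if $P$ has sums and enough $\Sigma$-free objects, then $\coprod\colon\Sigma(P^\flat)\to P$ is an equivalence.*

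*Proof.* We have $(\Sigma Q)(y\alpha,Z)=Q(\alpha,UZ)$, so $y\alpha$ is $\Sigma$-free by (F2). The arrows $\nu_Z$ show that there are enough such objects.

If $Z$ is $\Sigma$-free, then $\nu_Z$ has a section $\lambda$. Both $\lambda\nu_Z$ and the identity lift $\nu_Z$ through $\nu_Z$, so $\lambda\nu_Z=1$. Hence $|Z|$ is invertible and $Z$ is in the essential image of $y$.

For the converse, $\coprod$ is essentially surjective on fibres by hypothesis. Vertical arrows $\coprod_f\beta\to\coprod_{f'}\beta'$ correspond to arrows $\beta\to\coprod_{f'}\beta'$ over $f$. For $\Sigma$-free $\beta$, these correspond to arrows $\beta\to\beta'$ over some $k$ with $f'k=f$. So $\coprod$ is fully faithful on fibres. ∎

Lemma 1 and its dual prove (a)⇔(b). They also show that $P\simeq\operatorname{Dial}Q$ determines $Q$ up to equivalence, as the fibration of $\Pi$-free objects of $P^\flat$.

## 4. Products in a sum completion

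Let $M$ have products, and let $g\colon A\to I$ be in $\mathcal G$. Consider a cone in $\Sigma M$,
$$\varepsilon\colon g^*(h\colon X\to I,\ \gamma)\longrightarrow(f\colon Y\to A,\ \beta).$$
It consists of a map $d\colon X_A\to Y$ over $A$ and a cone $\varphi\colon\gamma_A\to d^*\beta$ in $M$ along $X_A\to X$.

**Lemma 2.** *The cone $\varepsilon$ is a product cone if and only if $(h,d)$ is a dependent product of $f$ along $g$ and $\varphi$ is a product cone.*

*Proof.* An arrow out of $(v,\sigma)$ over $t$ is the same as an arrow out of $y\sigma$ over $tv$, and likewise after base change along $g$. So it suffices to test the universal property on objects $y\sigma$.

For $t\colon T\to I$ and $\sigma\in M_T$, the comparison map is
$$\bigsqcup_{x:\ hx=t}M_x(\sigma,\gamma)\longrightarrow\bigsqcup_{u:\ fu=t_A}M_u(\sigma_A,\beta).\tag{1}$$
It sends the summand $x$ into the summand $d\,x_A$.

Regard both sides as presheaves in $\sigma\in M_T$. Every summand is representable: on the left by $x^*\gamma$, and on the right by the product of $u^*\beta$ along $T_A\to T$. The category of elements of a representable presheaf is nonempty and connected. The two index sets are therefore the sets of connected components of the two categories of elements.

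Consequently (1) is bijective for all $\sigma$ exactly when $x\mapsto d\,x_A$ is bijective and all the maps
$$M_x(\sigma,\gamma)\to M_{x_A}(\sigma_A,d^*\beta)$$
are bijective. Quantified over $t$, these are the two stated conditions. ∎

Let $\Sigma_\bullet M$ be the fibration of pairs $(Z,s)$, where $Z\in\Sigma M$ and $s$ is a section of $|Z|$. Its arrows are those of $\Sigma M$ that commute with the sections. Reindexing pulls back the section, and an arrow is cartesian exactly when it is cartesian in $\Sigma M$. There is a fibred functor selecting the indicated summand:
$$\Gamma\colon\Sigma_\bullet M\to M,\qquad\Gamma(Z,s)=s^*UZ.$$

**Corollary 3.** *Let $M$ and $M'$ have products.*

1. *The embedding $y\colon M\to\Sigma M$ preserves products.*
2. *If $H\colon M\to M'$ preserves products, then $\Sigma H$ is logical.*
3. *A product cone $g^*Z\to W$ in $\Sigma M$ induces a bijection between sections of $|Z|$ and sections of $|W|$.*
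4. *If a cone in $\Sigma_\bullet M$ is a product cone in $\Sigma M$, its image under $\Gamma$ is a product cone.*

*Proof.* Parts 1 and 2 are immediate from Lemma 2. Part 3 is the universal property of $(h,d)$ at $t=1$. In part 4 the two sections are $s$ and $d\,s_A$, and the image under $\Gamma$ is the base change of $\varphi$ along $s$. ∎

By part 1, condition (b) implies that $\Sigma$-free objects are closed under products in $P$. Thus (a)⇔(b) specialises to the theorem of [8].

**Proof of Theorem C.** (1) Write $P=\Sigma M$ with $M=\Pi Q$. If dependent products exist, Lemma 2 constructs all products in $P$.

Conversely, suppose $P$ has products, and let $f\colon Y\to A$ and $g\colon A\to I$ be display maps. Choose $(v,\delta)\in P_Y$. Since $\mathcal F=\mathcal G$, we can form $\beta=\prod_v\delta\in M_Y$. By Lemma 2, the product of $(f,\beta)$ along $g$ yields a dependent product of $f$ along $g$.

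(2) Let $(h,d)$ be a dependent product of $f$ along $g$, and let $g'\colon X_A\to X$ be the projection. For $\beta\in P_Y$, put $\zeta=\prod_{g'}d^*\beta$. The composite
$$\zeta_A\to d^*\beta\to\beta\to\textstyle\coprod_f\beta$$
lies over $h_A$, so it transposes to an arrow $\zeta\to\prod_g\coprod_f\beta$ over $h$. This induces the Skolemisation map
$$\mathrm{sk}_\beta\colon\textstyle\coprod_h\prod_{g'}d^*\beta\longrightarrow\prod_g\coprod_f\beta,$$
which is natural in $\beta$ by construction.

Let $t\colon T\to I$ and let $\sigma\in P_T$ be $\Sigma$-free. Then $\sigma_A$ is also $\Sigma$-free, and composition with $\mathrm{sk}_\beta$ is the composite bijection
$$
\begin{aligned}
P_t(\sigma,\textstyle\coprod_h\zeta)
&\cong\bigsqcup_{hx=t}P_x(\sigma,\zeta)
\cong\bigsqcup_{hx=t}P_{dx_A}(\sigma_A,\beta)
\cong\bigsqcup_{fu=t_A}P_u(\sigma_A,\beta)\\
&\cong P_{t_A}(\sigma_A,\textstyle\coprod_f\beta)
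\cong P_t(\sigma,\textstyle\prod_g\coprod_f\beta).
\end{aligned}
$$
Every object of $P_I$ is isomorphic to some $\coprod_t\sigma$ with $\sigma$ $\Sigma$-free. So $\mathrm{sk}_\beta$ is invertible by Yoneda. ∎

## 5. Retracts for one quantifier

Let $P$ have sums, and let $S\colon P\to\Sigma P$ preserve sums, with $\coprod S\cong1$. Put $K=US$, an endofunctor of the total category. The arrows
$$\kappa_\alpha\colon K\alpha\to\textstyle\coprod S\alpha\cong\alpha$$
are sum arrows, natural in $\alpha$. By (F2), **$K$ inverts every sum arrow**.

The objects $K\alpha$ need not be $\Sigma$-free. For families of sets, $S$ could present a set $W$ as the sum of $W$ singletons and $W$ empty sets. We remove such padding by splitting an idempotent, a device familiar from the theory of continuous categories [3].

**Lemma 4.** *In this situation:*

1. *An object $\alpha$ is $\Sigma$-free if and only if $\kappa_\alpha$ has a section.*
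2. *If $\mathcal F$ is tame, $P$ has enough $\Sigma$-free objects.*

*Proof.* (1) If $\alpha$ is $\Sigma$-free, lift its identity through $\kappa_\alpha$.

Conversely, suppose $\kappa_\alpha\lambda=1$. Given a sum arrow $c\colon\gamma\to\delta$ and an arrow $\varphi\colon\alpha\to\delta$, put
$$\psi=\kappa_\gamma\circ(Kc)^{-1}\circ K\varphi\circ\lambda.$$
Naturality gives $c\psi=\kappa_\delta\circ K\varphi\circ\lambda=\varphi$. If also $c\psi'=\varphi$, then $K\psi'=(Kc)^{-1}K\varphi$, and so
$$\psi'=\psi'\kappa_\alpha\lambda=\kappa_\gamma\circ K\psi'\circ\lambda=\psi.$$

It remains to show that sections pass to reindexings. Write $|S\alpha|\colon X\to I$, let $\lambda$ lie over $s$, and let $\tau\colon\alpha'\to\alpha$ be cartesian over $t\colon T\to I$. By (F1), $K\tau$ is cartesian over the projection $T\times_IX\to X$. So there is $\lambda'\colon\alpha'\to K\alpha'$ over $(1,st)$ with $K\tau\circ\lambda'=\lambda\tau$. The arrow $\kappa_{\alpha'}\lambda'$ is vertical and satisfies $\tau\kappa_{\alpha'}\lambda'=\tau$, so it is the identity.

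(2) Fix $\alpha$, and write $S\alpha=(f\colon X\to I,\beta)$. Define
$$E=\kappa_\beta\circ(K\kappa_\alpha)^{-1}\colon\beta\to\beta.$$
This is a sum arrow. Naturality gives $\kappa_\alpha E=\kappa_\alpha$. Applying $K$ and cancelling $K\kappa_\alpha$ gives $KE=1$. Hence $E\kappa_\beta=\kappa_\beta\circ KE=\kappa_\beta$, and therefore $EE=E$.

The map $e$ underlying $E$ is thus an idempotent in $\mathcal F$ with $fe=f$. By tameness, write $e=mr$ with $rm=1$ and $fm\in\mathcal F$. Factor $E=\mu\rho$, where $\mu\colon\beta_0\to\beta$ is cartesian over $m$ and $\rho\colon\beta\to\beta_0$ lies over $r$.

Since $m$ is monic, the pullback of $e=mr$ along $m$ is $r$, with the identity as the other projection. So $\rho$ is a base change of $E$, and hence is a sum arrow. In the equation $\mu(\rho\mu)\rho=\mu\rho$, the arrow $\rho\mu$ is vertical. Cancelling the cartesian $\mu$ and the cocartesian $\rho$ gives $\rho\mu=1$. Now
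$$\kappa_{\beta_0}\circ K\rho\circ(K\kappa_\alpha)^{-1}\circ\mu=\rho E\mu=1,$$
so $\beta_0$ is $\Sigma$-free by part 1.

Finally, $\kappa_\alpha=(\kappa_\alpha\mu)\rho$, with $\kappa_\alpha$ and $\rho$ cocartesian. Therefore $\kappa_\alpha\mu\colon\beta_0\to\alpha$ is cocartesian over $fm\in\mathcal F$, so it is a sum arrow. ∎

No splitting of idempotents in the fibres was assumed.

## 6. Retracts for two quantifiers

We cannot simply apply Lemma 4 twice. The functors $S$ and $R$ need not preserve $\Sigma$-free objects, so the retraction need not restrict to the inner completion. We construct a new retraction there.

**Proposition 5.** *Let $\mathcal F,\mathcal G$ be tame, let $P$ have sums, and put $M=\Pi Q$. Suppose that*

- *$S\colon P\to\Sigma M$ is logical;*
- *$R\colon\Sigma M\to P$ preserves sums, and $H=Ry\colon M\to P$ preserves products;*
- *there is an isomorphism $\theta\colon RS\cong1$.*

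*Then $P$ is Dialectica.*

*Proof.* **Step 1: $P$ is a sum completion.** The functor $\Sigma H\circ S\colon P\to\Sigma P$ preserves sums. By (F4),
$$\textstyle\coprod\circ\,\Sigma H\circ S\cong RS\cong1.$$
By Lemmas 4 and 1, we may assume that $P=\Sigma N$. We regard $N$ as a full subfibration of $P$. For the functor $\Sigma H\circ S$, the data of §5 are
$$K\alpha=HUS\alpha,\qquad\kappa_\alpha=\theta_\alpha\circ R\nu_{S\alpha}.$$

**Step 2: the inclusion of $N$ factors through $H$.** For $\alpha\in N_I$, freeness gives a unique section $\lambda_\alpha$ of $\kappa_\alpha$. These sections are natural: for $\varphi\colon\alpha\to\alpha'$, both $K\varphi\circ\lambda_\alpha$ and $\lambda_{\alpha'}\varphi$ lift $\varphi$ through $\kappa_{\alpha'}$.

The map $s_\alpha$ underlying $\lambda_\alpha$ is a section of $|S\alpha|$. So $\alpha\mapsto(S\alpha,s_\alpha)$ is a fibred functor $N\to\Sigma_\bullet M$. Define
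$$S_0\colon N\to M,\qquad S_0\alpha=\Gamma(S\alpha,s_\alpha).$$
Let $\chi_\alpha\colon S_0\alpha\to US\alpha$ be the cartesian arrow over $s_\alpha$. Then
$$w_\alpha=\kappa_\alpha\circ H\chi_\alpha\colon HS_0\alpha\to\alpha$$
is vertical and natural. We claim that it is invertible.

Write $K\alpha=(v,\delta)\in\Sigma N$. By (F2), $U\kappa_\alpha$ is invertible, and hence so is $U\lambda_\alpha$. The latter lies over an isomorphism $k$ with $vk=s_\alpha$. Thus $v$ is monic, and the square $v\circ k=s_\alpha\circ1$ is a pullback. By (F1), $\lambda_\alpha$ is cartesian.

The arrow $H\chi_\alpha$ is also cartesian over $s_\alpha$, with the same codomain. So $H\chi_\alpha=\lambda_\alpha w'$ for a vertical isomorphism $w'$. Composing with $\kappa_\alpha$ gives $w'=w_\alpha$, proving the claim.

**Step 3: $N$ has products, and $S_0$ preserves them.** Let $\alpha\in N_A$ and $g\colon A\to I$ in $\mathcal G$. Choose a product cone $\varepsilon_0\colon g^*\xi\to S_0\alpha$ in $M$, and put $\pi=H\xi$. Then
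$$\varepsilon=w_\alpha\circ H\varepsilon_0\colon g^*\pi\to\alpha$$
is a product cone in $P$. We show that $\pi$ is $\Sigma$-free.

Since $S$ is logical, $S\varepsilon$ is a product cone. So there is a vertical arrow $\iota\colon y\xi\to S\pi$ with
$$S\varepsilon\circ g^*\iota=\nu_{S\alpha}\circ y\chi_\alpha\circ y\varepsilon_0.$$
Applying $R$ and composing with $\theta_\alpha$ gives
$$\varepsilon\circ g^*(\theta_\pi\circ R\iota)=\kappa_\alpha\circ H\chi_\alpha\circ H\varepsilon_0=\varepsilon.$$
Hence $\theta_\pi\circ R\iota=1$. By naturality of $\nu$, we have $\iota=\nu_{S\pi}\circ yU\iota$. Therefore $\kappa_\pi\circ HU\iota=1$, and $\pi$ is $\Sigma$-free by Lemma 4(1).

It follows that $N$ has products and that its inclusion in $P$ preserves them. The functor $\alpha\mapsto(S\alpha,s_\alpha)$ therefore sends product cones to cones that are product cones in $\Sigma M$. By Corollary 3(4), $S_0$ preserves products.

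**Step 4: $N$ is a product completion.** Consider the product-preserving functor
$$L=\Pi(Hj)\circ S_0\colon N\to\Pi P.$$
The dual of (F3) gives a transformation $jH\to\Pi(Hj)$ whose components are product cones. Using $w$, we obtain natural vertical arrows
$$\omega_\alpha\colon j\alpha\to L\alpha\qquad(\alpha\in N)$$
in $\Pi P$. If $L\alpha=(g,W)$, then $\omega_\alpha$ is a product cone $g^*\alpha\to W$ in $P=\Sigma N$.

Call $(g\colon A\to I,W)\in\Pi P$ *rigid* if $|t_A^*W|$ has exactly one section for every $t\colon T\to I$. For $\alpha\in N$, the object $j\alpha$ is rigid because $|\alpha|$ is an identity. The object $L\alpha$ is also rigid, by Corollary 3(3) applied to the base changes of $\omega_\alpha$. That corollary applies because $N$ has products by Step 3.

Consider the forgetful functor
$$\Phi\colon\Pi(\Sigma_\bullet N)\to\Pi(\Sigma N)=\Pi P.$$
Each rigid object has a unique lift along $\Phi$. Each arrow between rigid objects also lifts uniquely: its component $k^*W\to\mathrm{pr}^*W'$ must send the chosen section to the only section of $|\mathrm{pr}^*W'|$. So $L$ and $\omega$ lift to a functor $\widetilde L$ and a natural transformation $\widetilde\omega$.

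The functor $\Phi$ is fibred, preserves products and reflects vertical isomorphisms. Since its domain is a fibration with products, it reflects cartesian arrows and product cones. Hence $\widetilde L$ is fibred and preserves products. So does
$$S_1=\Pi\Gamma\circ\widetilde L\colon N\to\Pi N.$$

Applying $\Pi\Gamma$ to $\widetilde\omega$ gives a transformation $j\to S_1$. Its components are product cones in $N$, by Corollary 3(4). Its transpose under $j\dashv\prod$ is therefore an isomorphism $1\cong\prod S_1$.

Since $\mathcal G$ is tame, the dual of Lemma 4(2) shows that $N$ has enough $\Pi$-free objects. By the dual of Lemma 1, $N\simeq\Pi Q'$ for some $Q'$. Thus $P\simeq\operatorname{Dial}Q'$. ∎

**Proof of Theorem A.** We proved (a)⇔(b) in §3, and (a)⇒(c) is trivial.

For (c)⇒(a), the functor $Ry$ preserves products by Corollary 3(1), so Proposition 5 applies.

For (d)⇒(a), apply Proposition 5 with $Q=P$, $S=D$ and $R=\mathrm{ev}$. Here $\mathrm{ev}$ preserves sums and $\mathrm{ev}\circ y\cong\prod$ preserves products, by (F2), (F4) and the dual of (F4).

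For (c)⇒(d), suppose that $P$ has products. Put $H=Ry$ and $D=\Sigma\Pi(Hj)\circ S$. This is logical by Corollary 3(2). By (F4) and its dual,
$$\mathrm{ev}\circ D\cong\textstyle\coprod\circ\,\Sigma\big(\prod\circ\,\Pi(Hj)\big)\circ S\cong\coprod\circ\,\Sigma H\circ S\cong RS\cong1.\qquad∎$$

When $P=\operatorname{Dial}Q$ and $S=R=1$, this translation has its matrices in $Q$. So every Gödel fibration has a natural prenex normal form with quantifier-free matrices.

## 7. Tameness is necessary

**Proposition 6.** *Suppose $\mathcal F$ is not tame. Then there are a fibration $P$ with sums and a sum-preserving functor $S\colon P\to\Sigma P$ with $\coprod S\cong1$, such that $P$ does not have enough $\Sigma$-free objects.*

*Proof.* Let $e\colon X\to X$ and $f\colon X\to I$ witness the failure of tameness. Identify $\mathsf B$ with the representable presheaves, and split $e=mr$, $rm=1$, through a presheaf $X_0$.

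For a map of presheaves $w\colon W\to X_0$, let $W^+=W\times_{X_0}X$ be its pullback along $r$. The projection $q\colon W^+\to W$ has the section $z=(1,mw)$.

Define $P$ as follows. An object over $J$ is a span
$$(a\colon W\to J,\ w\colon W\to X_0)$$
such that $W^+$ is representable and $aq\in\mathcal F$. An arrow $(a,w)\to(a',w')$ over $t$ is a map $k\colon W\to W'$ with $a'k=ta$ and $w'k=w$.

Pulling back $a$ along $t$ preserves the defining condition, because $(t^*W)^+=t^*(W^+)$. So $P$ is a fibration. It has sums, given by $\coprod_u(a,w)=(ua,w)$. Its sum arrows are the arrows over $\mathcal F$ with $k$ invertible, a condition stable under base change.

Choose a representing object for each $W^+$. The map $zq\colon W^+\to W^+$ is $1_W\times_{X_0}e$. It is a pullback of $e$, so it lies in $\mathcal F$. Hence $(z,w)$ is an object of $P$ over $W^+$, and we may define
$$S(a,w)=\big(aq,\ (z,w)\big)\in\Sigma P.$$
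On arrows, $S$ sends $k$ to the arrow $k\colon(z,w)\to(z',w')$ over the induced map $k^+\colon W^+\to W'^+$.

If $k$ is cartesian, the squares formed with $aq$ and with $z$ are pullbacks, by pullback pasting. So $S$ is fibred by (F1). If $k$ is invertible, so is $k^+$, and thus $S$ preserves sums by (F2). Finally, $qz=1$ gives $\coprod S\cong1$.

Suppose $P$ had enough $\Sigma$-free objects. The span $(fm,1_{X_0})$ lies in $P_I$, since $X_0^+=X$ and $fmr=f$. It would then be the sum, along some $u\colon J\to I$ in $\mathcal F$, of a $\Sigma$-free object. Up to isomorphism this object is $\gamma=(n,1_{X_0})$, with $un=fm$.

The arrow $\kappa_\gamma\colon(m,1)\to(n,1)$ lies over $nr$ and is the identity on $X_0$. By freeness it has a section. This gives $s\colon J\to X$ with $nrs=1$ and $sn=m$. Therefore
$$e=s(nr),\qquad(nr)s=1,\qquad fs=fmrs=unrs=u\in\mathcal F.$$
This is a splitting in $\mathsf B$ of the kind assumed not to exist. ∎

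**Proof of Theorem B.** Apply Proposition 6 to $\mathcal G$ and take fibrewise opposites. We obtain a fibration $N$ with products, without enough $\Pi$-free objects, that is a retract of $\Pi N$ by product-preserving functors.

By Corollary 3(2), $\Sigma N$ is a logical retract of $\operatorname{Dial}N$. But $(\Sigma N)^\flat\simeq N$, so $\Sigma N$ fails (b) and hence (a).

If $\mathsf B$ has dependent products, then $\Sigma N$ has products by Lemma 2. It then satisfies (d), since (c)⇒(d) does not use tameness. The last assertion of the theorem follows by combining this with Theorem A. ∎

Non-tame classes exist. In $\mathbf{Set}$, take the bijections together with the functions whose fibres are all empty or infinite. This display class contains $2\times\mathbb N\to1$ and the idempotent $(i,n)\mapsto(i,0)$, but not $2\to1$.

## 8. An application to ordinary categories

For a category $\mathsf C$, put $\operatorname{Dist}\mathsf C=\operatorname{Fam}(\operatorname{Fam}(\mathsf C^{\mathrm{op}})^{\mathrm{op}})$. This is the free category in which small products distribute over small coproducts [5]. For $\mathsf C=1$ it is the category of polynomial functors on sets.

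**Corollary 7.** *Let $\mathsf A$ have small products and coproducts. If $\mathsf A$ is a retract of $\operatorname{Dist}\mathsf C$, up to isomorphism, by functors preserving both, then $\mathsf A\simeq\operatorname{Dist}\mathsf C'$ for some $\mathsf C'$.*

*Proof.* Take $\mathsf B=\mathbf{Set}$, with all functions as display maps. Write $\underline{\mathsf C}$ for the fibration $I\mapsto\mathsf C^I$. Sums and products in such fibrations are computed pointwise, and $\operatorname{Dial}\underline{\mathsf C}\simeq\underline{\operatorname{Dist}\mathsf C}$. So $\underline{\mathsf A}$ satisfies (c).

By Theorem A and Lemma 1, $\underline{\mathsf A}\simeq\operatorname{Dial}Q'$, where $Q'$ consists of the $\Pi$-free objects of $\underline{\mathsf A}^\flat$. Both freeness conditions are pointwise for families, so $Q'=\underline{\mathsf C'}$ for a full subcategory $\mathsf C'$ of $\mathsf A$. Taking fibres over a singleton gives the result. ∎

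## References

1. T. von Glehn, *Polynomials, fibrations and distributive laws*, Theory Appl. Categ. 33 (2018), 1111–1144.
2. P. Hofstra, *The dialectica monad and its cousins*, in *Models, Logics, and Higher-Dimensional Categories*, CRM Proc. Lecture Notes 53, AMS, 2011.
3. P. Johnstone and A. Joyal, *Continuous categories and exponentiable toposes*, J. Pure Appl. Algebra 25 (1982), 255–296.
4. A. Kock, *Monads for which structures are adjoint to units*, J. Pure Appl. Algebra 104 (1995), 41–59.
5. F. Lucatelli Nunes and M. Vákár, *Free doubly-infinitary distributive categories are cartesian closed*, arXiv:2403.10447.
6. R. Rosebrugh and R. J. Wood, *Split structures*, Theory Appl. Categ. 13 (2004), 172–183.
7. D. Trotta, M. Spadetto and V. de Paiva, *The Gödel fibration*, MFCS 2021, 87:1–87:16; arXiv:2104.14021.
8. D. Trotta, J. Weinberger and V. de Paiva, *Skolem, Gödel, and Hilbert fibrations*, arXiv:2407.15765.
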